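\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\CW}{\ensuremath{\mathsf{CW}}}
\newcommand{\CCW}{\ensuremath{\mathsf{CCW}}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\maxID}{\mathsf{ID}_{\max}}
\newcommand{\rcw}{\rho_{\mathsf{cw}}}
\newcommand{\rccw}{\rho_{\mathsf{ccw}}}
\newcommand{\scw}{\sigma_{\mathsf{cw}}}
\newcommand{\sccw}{\sigma_{\mathsf{ccw}}}
\newcommand{\send}{\mathrm{send}}
\newcommand{\wait}{\mathrm{wait}}
\newcommand{\waitany}{\mathrm{waitAny}()}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\leader}{\textsf{Leader}}
\newcommand{\nonleader}{\textsf{Non-Leader}}

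\title{Optimal Content-Oblivious Leader Election on Oriented Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{content-oblivious} algorithm communicates over asynchronous channels using only empty messages, called pulses. Frei, Gelles, Ghazy, and Nolin (DISC 2024) showed that $O(n\cdot\maxID)$ pulses suffice to elect a leader on an oriented ring of unknown size~$n$. The best known lower bound, in contrast, is logarithmic in the largest identifier $\maxID$.

We close this exponential gap. For IDs from $\{1,\dots,N\}$ and every $n\le N$, the deterministic message complexity of leader election on oriented rings is
\[
\Theta\Bigl(n\log N\cdot\Bigl(1+\frac{\log n}{\log\log N}\Bigr)\Bigr).
\]
Our algorithm knows neither $n$ nor $N$ and terminates quiescently. Our lower bound applies even to the number of bits sent over noiseless channels. We also show that the orientation is indispensable: on \emph{non-oriented} rings of unknown size, $\Omega(n\cdot\min\{n,\sqrt N\})$ pulses are necessary.
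\end{abstract}

\section{Introduction}\label{sec:intro}

How much does a distributed algorithm lose if its messages cannot say anything? Censor-Hillel, Cohen, Gelles, and Sela~\cite{CCGS23} made this question precise with their model of \emph{fully defective networks}. There, noise erases the content of every message, and asynchrony makes its time of arrival meaningless. A node learns only the order in which \emph{pulses} reach its ports. They proved that such \emph{content-oblivious} communication nevertheless supports arbitrary computations, provided that the network is 2-edge connected and has a leader.

Frei, Gelles, Ghazy, and Nolin~\cite{FGGN24} showed that on an oriented ring the leader can be elected from scratch. Their algorithm is uniform, meaning that it needs no information on the number $n$ of nodes, and it sends $n(2\cdot\maxID+1)$ pulses, where $\maxID$ is the largest ID in the ring. It compares IDs in unary, so its cost is exponential in their length. The same is true of the later uniform algorithms~\cite{CCCDZ25a,FGGN26}. The only known way around this needs a bound $U\ge n$ and pays a factor of $U$ at every node~\cite{CCCDZ25b}. On the other side, the best lower bound for IDs from $\{1,\dots,N\}$ is $\Omega(n\log N)$; see~\cite{FGGN26} and the journal version of~\cite{FGGN24}.

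In this paper, we determine the message complexity of the problem up to a constant factor. Neither of the known bounds turns out to be tight. Our main result is an exponential improvement in the number of pulses per node, under no additional assumption.

\begin{restatable}{theorem}{ThmUpper}\label{thm:upper}
A uniform deterministic content-oblivious algorithm elects a leader in every oriented ring of $n$ nodes with unique IDs using
\[
O\Bigl(n\log\maxID\cdot\Bigl(1+\frac{\log n}{\log\log\maxID}\Bigr)\Bigr)
\]
pulses. It terminates quiescently, and the leader terminates last.
\end{restatable}

For IDs of $O(\log n)$ bits, this is $O(n\log^2n/\log\log n)$, whereas the bounds of all the algorithms above are at least quadratic in~$n$.

The bound $O(n\cdot\maxID)$ is known to hold on non-oriented rings as well~\cite{CCCDZ25a}, so one might hope to remove the orientation from Theorem~\ref{thm:upper}, too. This is impossible, even for algorithms that only have to \emph{stabilize}, i.e., to fall silent with correct outputs without ever terminating.

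\begin{restatable}{theorem}{ThmNonOriented}\label{thm:nonoriented}
Let $1\le n\le N$. Every uniform, deterministic, quiescently stabilizing content-oblivious leader election algorithm for non-oriented rings with unique IDs from $\{1,\dots,N\}$ sends at least
$\frac{n}{12}\bigl\lfloor\frac{1}{12}\min\{n,\sqrt N\}\bigr\rfloor$
pulses in some execution on some ring of $n$ nodes.
\end{restatable}

Finally, the unusual expression in Theorem~\ref{thm:upper} is the right one, over the whole range of the parameters.

\begin{restatable}{theorem}{ThmLower}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $N$ and all $1\le n\le N$. Every deterministic, quiescently stabilizing leader election algorithm for oriented rings of at most $\max\{n,2\}$ nodes with unique IDs from $\{1,\dots,N\}$ sends at least
\[
c\cdot n\log N\cdot\Bigl(1+\frac{\log n}{\log\log N}\Bigr)
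\]
messages in some execution on some ring of $n$ nodes. This remains true if the channels are FIFO and each message carries one uncorrupted bit.
\end{restatable}

\subsection{Composability and the Value of Content}

A leader is usually elected in order to start another computation, and pulses of the two algorithms must then not be confused. As explained in~\cite[Section~1.1]{FGGN24}, it suffices for this that the election terminates quiescently with the leader last. Our algorithm can therefore replace the one of~\cite{FGGN24} in front of the general simulation of~\cite{CCGS23}.

Our bounds also answer the opening question for this task. Over noiseless FIFO channels, a message of $b\ge1$ bits can be sent as $2b$ one-bit messages, so Theorem~\ref{thm:lower} bounds the classical bit complexity from below. Conversely, a pulse can be sent as a bit. Hence content is worth no more than a constant factor.

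\begin{corollary}
For uniform deterministic leader election on asynchronous oriented rings of $n$ nodes with unique IDs from $\{1,\dots,N\}$, the optimal number of pulses over fully defective channels and the optimal number of bits over noiseless channels are both $\Theta(n\log N\cdot(1+\log n/\log\log N))$.
\end{corollary}

\subsection{Related Work}

With reliable messages, $\Theta(n\log n)$ messages are necessary and sufficient for electing a leader on an asynchronous ring~\cite{Burns80,HS80,Peterson82}. These algorithms send $O(n\log n\log N)$ bits, and Dinitz, Moran, and Rajsbaum~\cite{DMR08} proved that $\Omega(n\log N)$ bits are needed. We are not aware of an earlier tight bound on the deterministic bit complexity. With randomization, Abrahamson et al.~\cite{AAGHK89} achieved $O(n\log N)$ expected bits. Our algorithm follows their division of the task into \emph{attrition}, which removes candidates, and \emph{solitude verification}, which checks that only one is left.

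In the content-oblivious setting, Chalopin, Chang, Chen, Di~Luna, and Zhou~\cite{CCCDZ25a} obtained terminating algorithms for non-oriented rings and, given a bound on $n$, for all 2-edge connected networks. Chang, Chen, and Zhou~\cite{CCZ26} studied networks with bridges, and Chalopin, Chang, Di~Luna, and Zhou~\cite{CCDZ26} gave efficient counting and simulation algorithms for rings that already have a leader. Very recently, Frei et al.~\cite{FGGN26} gave a uniform algorithm for Eulerian graphs with $O(|E|\cdot\maxID)$ pulses and a lower bound of $\Omega(|E|\log N)$, and asked to close the gap. Since non-oriented rings are Eulerian, Theorem~\ref{thm:nonoriented} rules out any general upper bound of the form $|E|\cdot o(\sqrt{\maxID})$ there.

The algorithm closest to ours is the non-uniform one of Chalopin et al.~\cite{CCCDZ25b}, which sends $O(nU\log\ID_{\min})$ pulses on oriented rings given $U\ge n$. We borrow its way of eliminating a node: the node is surprised by a counterclockwise pulse, becomes a relay, and swallows one clockwise pulse. That algorithm spends $\Theta(U)$ pulses per node and bit to keep the nodes synchronized. Ours lets them drift apart, and relies on an error-correcting code and a separate solitude test instead. Their bound involves the smallest ID, so it can be smaller than ours on instances with IDs of very different lengths. In the worst case over IDs from $\{1,\dots,N\}$, Theorem~\ref{thm:lower} shows that knowing a bound $U\ge2$ does not help. Signaling termination by a surplus of counterclockwise pulses is an idea of~\cite{FGGN24}.

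The proof of Theorem~\ref{thm:lower} combines Burns's induction over open segments~\cite{Burns80} with the gluing of rings along a monochromatic cycle, which G\"o\"os and Suomela~\cite{GS16} used for locally checkable proofs. The mirror patterns behind Theorem~\ref{thm:nonoriented} are a variation on the solitude patterns of~\cite{FGGN24}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:oriented} presents the algorithm and proves Theorem~\ref{thm:upper}. Non-oriented rings and Theorem~\ref{thm:nonoriented} are the subject of Section~\ref{sec:nonoriented}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. These three sections are independent of each other. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[N]=\{1,\dots,N\}$, and $x[v]$ for the value of a variable $x$ at node~$v$. Logarithms have base~2 unless indicated. Inside asymptotic notation they are taken to be at least~1.

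\paragraph{The model.}
We use the model of~\cite{FGGN24}. A ring has $n\ge1$ nodes with two ports each. A \emph{link} joins two ports and consists of one channel in each direction. For $n=1$ the link is a loop, and for $n=2$ there are two parallel links. Each node $v$ has a unique positive integer $\ID_v$. Nodes are deterministic and event-driven: a node acts when it starts and whenever a pulse is delivered to it, and it sees the port of arrival. All nodes start spontaneously. An adversary chooses the order of deliveries but must deliver every pulse eventually. A \emph{uniform} algorithm has to be correct on rings of all sizes.

\paragraph{Termination and stabilization.}
A configuration is \emph{quiescent} if all nodes have started and no pulse is in transit. A leader election algorithm is \emph{quiescently stabilizing} if every execution reaches a quiescent configuration, and exactly one node has the output \leader{} in it. It is \emph{quiescently terminating} if, moreover, every node halts with its final output, and does so only after consuming every pulse that is ever sent to it. An algorithm that terminates non-quiescently is also quiescently stabilizing, as its halted nodes just discard pulses. Our lower bounds thus cover all these notions.

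\paragraph{Orientation.}
In an \emph{oriented} ring, each node knows which port leads to its clockwise neighbor, its \emph{successor}, and which leads to its \emph{predecessor}. Clockwise (\CW) pulses travel to the successor, and counterclockwise (\CCW) pulses to the predecessor. In a \emph{non-oriented} ring, the ports of each node are numbered 0 and 1 by the adversary.

\section{Optimal Leader Election in an Oriented Ring}\label{sec:oriented}

This section is devoted to our main result.

\ThmUpper*

Each node keeps the pulses delivered to it in a queue. For a direction $d\in\{\CW,\CCW\}$, the method $\send(d)$ sends a pulse in direction $d$. The method $\wait(d)$ blocks until a pulse traveling in direction $d$ is in the queue and consumes it. The method $\waitany$ blocks until the queue is nonempty, consumes the oldest pulse, and returns its direction. The counters $\scw,\sccw$ hold the numbers of pulses sent, and $\rcw,\rccw$ the numbers of pulses consumed. We call the $t$-th clockwise pulse on any link $\CW_t$, and $t$ its \emph{index}; likewise for $\CCW_t$.

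All nodes are initially \emph{active} and work through a common sequence of \emph{phases}, each at its own pace. Each phase owns an interval $(a,z]$ of indices. The first interval has $a=0$, and each further one starts where the previous one ends. Both kinds of phases that we use have the following properties, which can be read off their code.
\begin{enumerate}
\item[(P1)] An active node enters the phase with all four counters equal to $a$, and they do not exceed $z$ during the phase. Whenever it is blocked in the phase, $\rcw<z$ or $\rccw<z$. If it moves on to the next phase, all four counters equal~$z$.
\item[(P2)] An active node sends $\CCW_t$ only when $\rcw\ge t-1$.
\end{enumerate}
A node that moves on \emph{survives} the phase. There are two other ways of leaving a phase: a node may \emph{win}, or it may become a \emph{relay} and run Algorithm~\ref{alg:relay} from then on. A relay passes on each pulse unless it has already sent the pulse with that direction and index, and it holds back \CCW{} pulses so as to obey (P2).

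\begin{algorithm}[ht]
\caption{\textsc{Relay}() for Node $v$}\label{alg:relay}
\begin{algorithmic}[1]
\Loop
  \State \textbf{while} $\scw<\rcw$ \textbf{do} $\send(\CW)$
  \State \textbf{while} $\sccw<\min\{\rccw,\rcw+1\}$ \textbf{do} $\send(\CCW)$\label{line:forward}
  \If{$\rccw=\scw+2$}\label{line:surplus}
     \State $\send(\CCW)$; \textbf{terminate} with output \nonleader
  \EndIf
  \State $\waitany$
\EndLoop
\end{algorithmic}
\end{algorithm}

In the complete algorithm, a winner announces its victory. Until the proof of Theorem~\ref{thm:upper} at the end of this section, we study the \emph{core} of the algorithm, in which a winner halts silently instead. Fix a complete, possibly infinite, execution of the core. When discussing a phase $(a,z]$, we denote by $A$ the set of nodes that enter it at some time during this execution.

\begin{lemma}\label{lem:band}
Every node satisfies $\rccw\le\scw+1$ at all times. In particular, no relay terminates in the core.
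\end{lemma}
\begin{proof}
By (P2) and Line~\ref{line:forward} of Algorithm~\ref{alg:relay}, every node always has $\sccw\le\rcw+1$. If $u$ is the successor of $v$, then $\rccw[v]\le\sccw[u]\le\rcw[u]+1\le\scw[v]+1$.
\end{proof}

\begin{lemma}\label{lem:origin}
Consider a phase $(a,z]$, a node $v\in A$, and $t>a$. Let $u$ be the nearest node of $A$ counterclockwise from $v$, where $u=v$ if $A=\{v\}$. Before $v$ consumes $\CW_t$, the node $u$ has sent $\CW_t$, and all nodes in between have consumed and sent it as relays. The same holds with the two directions exchanged.
\end{lemma}
\begin{proof}
By (P1), a node outside $A$ sends no pulse of index above $a$ while it is active. A relay sends a pulse only after consuming the one with the same direction and index. Now follow $\CW_t$ backwards from~$v$.
\end{proof}

We say that the ring \emph{reaches} $t$ if all counters of all nodes eventually are at least~$t$. A phase $(a,z]$ is \emph{live} if the ring reaches $a$, no node wins an earlier phase, and $A\ne\emptyset$. The first phase is live.

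\begin{lemma}\label{lem:forward}
In a live phase, every node $v\notin A$ eventually is a relay and consumes every pulse sent to it. For every $t$, it sends $\CW_t$ if its predecessor does. It sends $\CCW_t$ if its successor does and its predecessor sends at least $t-1$ \CW{} pulses.
\end{lemma}
\begin{proof}
The counters of $v$ reach $a$, so by (P1) it is not blocked forever in an earlier phase. As it wins none of them and does not enter the present one, it becomes a relay. It never terminates by Lemma~\ref{lem:band}, and the rest follows from Algorithm~\ref{alg:relay}.
\end{proof}

\subsection{Warm-up: Elimination Without Termination}

We first show how to get down to a single active node, without worrying about whether that node can tell. The tool is the \emph{elimination phase} of Algorithm~\ref{alg:eliminate}, which owns a single index. Each active node holds a bit that determines which direction it serves first. A node with bit~0 gives up if a \CCW{} pulse reaches it before the \CW{} pulse it is expecting.

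\begin{algorithm}[ht]
\caption{\textsc{Eliminate}($x$) for Node $v$ with Bit $x$}\label{alg:eliminate}
\begin{algorithmic}[1]
\If{$x=1$}
  \State $\send(\CCW)$; $\wait(\CCW)$; $\send(\CW)$; $\wait(\CW)$
\Else
  \State $\send(\CW)$
  \State \textbf{if} $\waitany=\CCW$ \textbf{then} \textsc{Relay}()\label{line:giveup}\Comment{\textsc{Relay} never returns}
  \State $\send(\CCW)$; $\wait(\CCW)$
\EndIf
\end{algorithmic}
\end{algorithm}

This is not a reliable comparison of bits. A node with bit~0 may give up although all bits are~0, and it may survive although some bit is~1. The next two lemmas are all that we need.

\begin{lemma}\label{lem:elim-live}
If an elimination phase is live, then so is the next phase.
\end{lemma}
\begin{proof}
Let the phase be $(t-1,t]$. A node with bit~0 sends $\CCW_t$ as soon as the call on Line~\ref{line:giveup} returns, either as an active node or as a relay with $\rccw=t$ and $\rcw=t-1$.

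Some node sends $\CCW_t$. This is clear if a node of $A$ has bit~1. Otherwise all nodes of $A$ send $\CW_t$. By Lemma~\ref{lem:forward} all other nodes do so as well, and the calls on Line~\ref{line:giveup} return.

Next, if the successor of a node $v$ sends $\CCW_t$, then so does $v$. For $v\notin A$, this follows from Lemma~\ref{lem:forward} because the ring reaches $t-1$. A node with bit~1 sends $\CCW_t$ unconditionally. At a node with bit~0, the call on Line~\ref{line:giveup} cannot block forever. Hence all nodes send $\CCW_t$. It follows that all nodes of $A$, and then all nodes, send $\CW_t$. So no node is blocked in the phase forever, and the ring reaches~$t$.

Finally, the first node to send $\CCW_t$ is not a relay at that moment, since a relay must consume $\CCW_t$ beforehand. Thus it has bit~1 or has passed Line~\ref{line:giveup} as an active node. In both cases it survives.
\end{proof}

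\begin{lemma}\label{lem:casualty}
Suppose that $u$ survives an elimination phase with bit~1 and $v$ survives it with bit~0. Then some node strictly inside the clockwise arc from $u$ to $v$ enters the phase and does not survive it.
\end{lemma}
\begin{proof}
Let the phase be $(t-1,t]$. Among the nodes of $A$ on the arc from $u$ to $v$, there is a node $u'$ with bit~1 such that the next one, $v'$, has bit~0. If $v'$ survives, it consumes $\CW_t$ before it sends $\CCW_t$. The node $u'$ consumes $\CCW_t$ before it sends $\CW_t$. By Lemma~\ref{lem:origin}, each of these two send events precedes the other, which is absurd. So $v'$ does not survive, and in particular $v'\ne v$.
\end{proof}

Two nodes can therefore stay active through a disagreement of this kind only at the expense of a third node between them. To make such disagreements frequent, we encode the IDs. The code has to handle IDs of all lengths at once.

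\begin{lemma}\label{lem:code}
There is a computable family of infinite binary words $c_1,c_2,\dots$ with the following property. Let $B\ge1$ be a power of two, let $i,j<2^B$ be distinct, and let $h\ge0$ be an integer. Then at least $B$ positions $p\in(16Bh,16B(h+1)]$ satisfy $c_i(p)=1$ and $c_j(p)=0$.
\end{lemma}
\begin{proof}
For every power of two $b$, choose $2^b$ words $E_b(0),\dots,E_b(2^b-1)$ of length $8b$ with pairwise Hamming distance at least $b$, greedily in lexicographic order. This is the Gilbert--Varshamov construction. It succeeds because a Hamming ball of radius $b$ contains at most $(8e)^b<2^{5b}$ of the $2^{8b}$ words. Let $b(i)$ be the least power of two with $i<2^{b(i)}$. Let $c_i$ consist of $E_{b(i)}(i)$ followed by its complement, repeated forever.

Put $b=\max\{b(i),b(j)\}$. As $b$ divides $B$ and both words have period $16b$, it suffices to find $b$ suitable positions in $[16b]$. If $b(i)=b(j)$, the words differ in at least $b$ positions $p\in[8b]$, and for each of them $p$ or $p+8b$ is suitable. If $b(i)<b(j)$, then $c_i$ has $4b$ ones in $[8b]$. A shift by $8b$ preserves $c_i$ and complements $c_j$, so for each such position $p$, again $p$ or $p+8b$ is suitable. If $b(j)<b(i)$, argue in the same way with the $4b$ zeros of~$c_j$.
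\end{proof}

For the rest of the section, let $B$ be the least power of two with $\maxID<2^B$, and let $k$ be the least positive integer with $(B+1)^k\ge n$. These values appear only in the analysis. They satisfy
\begin{equation}\label{eq:Bk}
\log(\maxID+1)\le B<2\log(\maxID+1)\qquad\text{and}\qquad k\le1+\frac{\log n}{\log(B+1)}.
\end{equation}

\begin{corollary}\label{cor:attrition}
Consider $16Bk$ consecutive elimination phases, in the $p$-th of which each active node $v$ uses the bit $c_{\ID_v}(p)$. At most one node survives all of them.
\end{corollary}
\begin{proof}
Let $S_0$ be the set of nodes entering the first of these phases, and let $S_h$ be the set of nodes surviving the first $16Bh$ of them. Suppose that $|S_{h+1}|\ge2$. The nodes of $S_{h+1}$ cut the ring into $|S_{h+1}|$ arcs, each with two distinct endpoints. By Lemmas~\ref{lem:casualty} and~\ref{lem:code}, the interior of each arc contains $B$ nodes of $S_h\setminus S_{h+1}$, which are distinct because they drop out in different phases. Hence $|S_h|\ge(B+1)|S_{h+1}|$. Thus $|S_k|\ge2$ would imply $n\ge2(B+1)^k$, contrary to the choice of~$k$.
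\end{proof}

\subsection{Solitude Tests and Quiescent Termination}

The nodes know neither $B$ nor $k$. Algorithm~\ref{alg:main} therefore proceeds in stages of doubling length, and ends each stage with a \emph{test phase} in which an active node checks whether it is the only one left.

In the test, a node spells out its ID and then the complement of its ID, again by the order in which it serves the two directions. Nobody becomes a relay during a test, so two consecutive active nodes are bound to block each other. The difficulty is to escape from this deadlock without letting anyone pass by mistake. A node that sees a pulse from the wrong direction \emph{aborts}. It sends all remaining \CW{} pulses of the phase, including a last one, $\CW_z$, that no node sends while spelling. It withholds its remaining \CCW{} pulses until it has consumed $\CW_z$ itself. At that point, the active node that will receive them is known to have aborted, too.

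\begin{algorithm}[ht]
\caption{Quiescently Terminating Leader Election for Node $v$}\label{alg:main}
\begin{algorithmic}[1]
\For{$\lambda=1,2,4,8,\dots$}
  \State \textbf{for} $p=1,\dots,16\lambda$ \textbf{do} \textsc{Eliminate}($c_{\ID_v}(p)$)
  \If{\textsc{Test}($\lambda$)}
    \State $\send(\CCW)$; $\send(\CCW)$; $\wait(\CCW)$; $\wait(\CCW)$\label{line:announce}\Comment{Omitted in the core}
    \State \textbf{terminate} with output \leader
  \EndIf
\EndFor
\Statex
\Function{Test}{$\lambda$}
  \State $z\gets\scw+2\lambda+1$
  \If{$\ID_v<2^\lambda$}
    \State $y_v\gets$ the $\lambda$-bit representation of $\ID_v$, followed by its complement
    \State $(d_1,\dots,d_{4\lambda})\gets y_v$ with each 0 replaced by $\CW,\CCW$ and each 1 by $\CCW,\CW$
    \For{$i=1,\dots,4\lambda$}
      \State $\send(d_i)$\label{line:spell}
      \State \textbf{if} $\waitany\ne d_i$ \textbf{then go to} Line~\ref{line:abort}\label{line:listen}
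    \EndFor
    \State \Return true\Comment{$v$ wins}
  \EndIf
  \State \textbf{while} $\scw<z$ \textbf{do} $\send(\CW)$\label{line:abort}\Comment{$v$ aborts}
  \State \textbf{while} $\rcw<z$ \textbf{do} $\wait(\CW)$\label{line:withhold}
  \State \textbf{while} $\sccw<z$ \textbf{do} $\send(\CCW)$
  \State \textbf{while} $\rccw<z$ \textbf{do} $\wait(\CCW)$
  \State \Return false\Comment{$v$ survives}
\EndFunction
\end{algorithmic}
\end{algorithm}

A test phase owns an interval $(a,z]$ with $z=a+2\lambda+1$. A node aborts when it reaches Line~\ref{line:abort}, which it does at once if its ID is too long. A winner has all four counters equal to $z-1$. We first show that the test has no false positives.

\begin{lemma}\label{lem:sound}
If $v$ wins a test phase, then $A=\{v\}$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $u\ne v$ be the nearest node of $A$ clockwise from $v$. The winner $v$ never sends $\CW_z$, so by Lemma~\ref{lem:origin} the node $u$ never consumes it. Thus $u$ never gets past Line~\ref{line:withhold}, and any \CCW{} pulse of index above $a$ that it sends is sent on Line~\ref{line:spell}. Since $v$ consumes $\CCW_{a+1},\dots,\CCW_{z-1}$, the node $u$ sends all of these, again by Lemma~\ref{lem:origin}. In particular, $\ID_u<2^\lambda$.

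As the IDs differ and are followed by their complements, there is a position $p$ with $y_v(p)=1$ and $y_u(p)=0$. Let $t=a+p$. Then $v$ consumes $\CCW_t$ before sending $\CW_t$, and $u$ consumes $\CW_t$ before sending $\CCW_t$. By Lemma~\ref{lem:origin}, each of the two send events precedes the other, a contradiction.
\end{proof}

\begin{lemma}\label{lem:no-deadlock}
In a live test phase, some node wins or aborts.
\end{lemma}
\begin{proof}
Otherwise, every node of $A$ ends up blocked forever on Line~\ref{line:listen}. No pulse of index above $z$ is ever sent, so the execution is finite. At its end all nodes, including the relays, are blocked in $\waitany$. Hence every pulse has been consumed.

At this point every node has $\scw\ge\rcw$, and $\rcw$ equals the value of $\scw$ at its predecessor. Going around the ring, we see that $\scw=\rcw$ at every node. So the last pulse sent by each node of $A$ was a \CCW{} pulse, and these nodes have $\sccw=\rccw+1$. By Lemma~\ref{lem:band}, each relay has $\rccw\le\scw+1=\rcw+1$, and therefore $\sccw\ge\rccw$. Since $A\neq\emptyset$, more \CCW{} pulses have been sent than consumed, a contradiction.
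\end{proof}

\begin{lemma}\label{lem:test-live}
Consider a live test phase with parameter $\lambda$.
\begin{enumerate}
\item If $A=\{v\}$ and $\ID_v<2^\lambda$, then $v$ wins.
\item If no node wins, then the next phase is live.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\{v\}$ and $\ID_v<2^\lambda$. By Lemma~\ref{lem:origin}, the node $v$ consumes a pulse of index above $a$ only after sending the pulse with the same direction and index. On Line~\ref{line:listen}, its two counters for the direction opposite to $d_i$ are equal and at least $a$, so the call cannot return that direction. Hence $v$ does not abort, and it wins by Lemma~\ref{lem:no-deadlock}.

Now suppose that no node wins. By Lemma~\ref{lem:no-deadlock}, some node aborts and sends $\CW_z$. By Lemma~\ref{lem:forward}, this pulse is passed on to the next node of $A$. That node has $\rcw<z$ whenever it is blocked on Line~\ref{line:listen}, so it cannot stay blocked there and aborts as well. By induction, all nodes of $A$ abort and all nodes send $\CW_z$. Consequently, all nodes of $A$ send $\CCW_z$, and by Lemma~\ref{lem:forward} so do the others. Thus the ring reaches $z$, and all nodes of $A$ survive.
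\end{proof}

We can now put the pieces together and add the announcement.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider first a complete execution of the core, and let $\lambda^*<2Bk$ be the least power of two with $\lambda^*\ge Bk$. Suppose that no node wins in a stage $\lambda<\lambda^*$. Then the test phase of stage $\lambda^*$ is live by Lemmas~\ref{lem:elim-live} and~\ref{lem:test-live}. By Corollary~\ref{cor:attrition}, only one node enters it. The ID of this node is below $2^B\le2^{\lambda^*}$, so it wins by Lemma~\ref{lem:test-live}.

Let $(a,z]$ be the earliest phase with a winner $v$. By Lemma~\ref{lem:sound}, no other node enters this phase, so $v$ is the only winner of the execution. Stage $\lambda$ owns $18\lambda+1\le19\lambda$ indices, which gives $z<38\lambda^*<76Bk$. When $v$ wins, it has consumed $\CW_{z-1}$ and $\CCW_{z-1}$. By Lemma~\ref{lem:origin}, all other nodes are relays by then and have consumed and sent both pulses. No pulse of index $z$ has been sent, since its first sender would have to be~$v$. So at this moment all counters in the ring equal $z-1$, and no pulse is in transit or in a queue.

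An execution of the full algorithm coincides with an execution of the core as long as no node has won. It therefore arrives at a configuration as just described. Then $v$ sends $\CCW_z$ and $\CCW_{z+1}$ on Line~\ref{line:announce}. Each relay in turn passes on the first pulse on Line~\ref{line:forward} of Algorithm~\ref{alg:relay}. On consuming the second, it meets the condition on Line~\ref{line:surplus}, passes that pulse on too, and terminates as a \nonleader. Finally, $v$ consumes both pulses and terminates as the \leader. Every node has consumed all pulses sent to it before terminating, and $v$ is the last to terminate.

Each node sends $(z-1)+(z+1)<152Bk$ pulses. The claimed bound follows from~\eqref{eq:Bk}.
\end{proof}

\section{The Cost of Leader Election in Non-Oriented Rings}\label{sec:nonoriented}

Our elimination phase treats the two directions differently. Without an orientation, two nodes facing each other could both give up. We now show that no algorithm can get around this at a comparable cost.

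\ThmNonOriented*

The idea is to make every node believe that it sits between two mirror images of itself. A node that falls silent early in this situation is dangerous, since enough such nodes form a silent ring with wrong outputs. All other nodes are expensive. Fix an algorithm as in the theorem and an integer $T\ge1$. From now on, any queue is regarded as part of the state of its node, and we count deliveries.

\begin{definition}[Mirror pattern]
Run the node with ID $u$ in isolation, and return every pulse it sends to the port from which it was sent. Return the pulses one at a time in the order of sending, as long as any is outstanding. The resulting finite or infinite sequence of arrival ports is the \emph{mirror pattern} of~$u$. We call $u$ \emph{short} if the pattern has fewer than $T$ letters and \emph{long} otherwise. The word $w_u$ is the whole pattern if $u$ is short, and its first $T$ letters if $u$ is long.
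\end{definition}

We identify nodes with their IDs. A sequence of deliveries in a ring is \emph{faithful} if the arrival ports at each node $u$ form a prefix of $w_u$. The node has \emph{finished} if this prefix is all of $w_u$. Otherwise it \emph{expects} the port given by the next letter. Let $s_p[u]$ and $r_p[u]$ count the pulses sent from and delivered to port $p$ of~$u$. After a faithful sequence, the definition gives
\begin{equation}\label{eq:mirror}
s_p[u]\ge r_p[u],\quad\text{with strict inequality if $u$ expects $p$.}
\end{equation}
If $u$ is short and has finished, equality holds for both ports.

The \emph{load} of a port of $u$ is the number of its occurrences in $w_u$. A \emph{chain} is a nonempty path of distinct nodes, laid out from left to right, in which the two ports of every link have equal loads. Either port of a node may be its left one. A chain has \emph{type} $(a,b)$ if its free ports have load $a$ on the left and $b$ on the right. We write $\overline X$ for the chain $X$ turned around, and $XY$ for concatenation.

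With a chain $X$ of type $(a,b)$ we associate a nondecreasing map $f_X\colon\{0,\dots,a\}\to\{0,\dots,b\}$. If $X$ is a single node $u$ and $x<a$, then $f_X(x)$ is the number of occurrences of the right port in $w_u$ before the $(x+1)$-th occurrence of the left port. We set $f_X(a)=b$. For longer chains, $f_{XY}=f_Y\circ f_X$. A \emph{guard} is a chain $G$ of some type $(a,a)$ such that $f_G$ is the constant~$a$.

\begin{lemma}\label{lem:guard}
Any $2T$ disjoint chains of the same type $(a,b)$ can be assembled into a guard of type $(a,a)$.
\end{lemma}
\begin{proof}
We claim that every chain $X$ of type $(a,b)$ satisfies
\begin{equation}\label{eq:gain}
f_{\overline X}(f_X(x))\ge\min\{x+1,a\}.
\end{equation}
Let $X$ be a single node and $y=f_X(x)$. If $y=b$, the left side is $a$. Otherwise $x<a$, and the $(y+1)$-th occurrence of the right port comes after the $(x+1)$-th occurrence of the left port, so $f_{\overline X}(y)\ge x+1$. For $X=YZ$ we have $f_{\overline X}\circ f_X=f_{\overline Y}\circ(f_{\overline Z}\circ f_Z)\circ f_Y$. By induction the middle map is at least the identity, and \eqref{eq:gain} follows from monotonicity and the claim for~$Y$.

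Now take any $x$ and any two of the given chains, and name them $X$ and $Y$ so that $f_X(x)\ge f_Y(x)$. The chain $X\overline Y$ has type $(a,a)$, and by \eqref{eq:gain} it maps $x$ to
$f_{\overline Y}(f_X(x))\ge f_{\overline Y}(f_Y(x))\ge\min\{x+1,a\}$.
Start with $x=0$ and append $T$ such pairs, each time taking for $x$ the image of $0$ under the chain built so far. As $a\le T$, the resulting chain $G$ has $f_G(0)=a$, so it is a guard.
\end{proof}

The next lemma explains the name: a shortage of pulses cannot propagate through a guard.

\begin{lemma}\label{lem:finish}
Let $G$ and $H$ be disjoint guards of type $(a,a)$.
\begin{enumerate}
\item In the ring formed by joining the two free ports of $G\overline H$, some faithful sequence of deliveries lets all nodes finish.
\item Let $Z$ be a further, disjoint chain of type $(a,a)$. In any ring containing $GZ\overline H$, some faithful sequence of deliveries over the links of this chain lets all nodes of $Z$ finish.
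\end{enumerate}
\end{lemma}
\begin{proof}
Start all nodes, and take a maximal faithful sequence over the permitted links. Suppose that a node $v$ expects its left port, and that a permitted link joins this port to a node~$u$. By maximality no pulse is in transit from $u$ to $v$, so \eqref{eq:mirror} gives
\begin{equation}\label{eq:starve}
r_\lft[v]=s_\rgt[u]\ge r_\rgt[u].
\end{equation}
Since $r_\lft[v]$ is less than the common load of the two ports, $u$ has not finished. If $u$ expected its right port, maximality and \eqref{eq:mirror} would give $r_\rgt[u]=s_\lft[v]>r_\lft[v]$, contradicting~\eqref{eq:starve}. So $u$ also expects its left port. This means that $r_\rgt[u]=f_u(r_\lft[u])$, and hence $r_\lft[v]\ge f_u(r_\lft[u])$.

Now assume that one of the nodes claimed to finish expects its left port. Repeating the above step leftwards, we find that all nodes of $G$, as well as the node $v'$ directly to the right of $G$, expect their left ports. Composing the inequalities along $G$ gives $r_\lft[v']\ge f_G(0)=a$. This is impossible, because $v'$ expects a port of load~$a$. For a node expecting its right port, turn the picture around and use $H$ in place of~$G$.
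\end{proof}

\begin{lemma}\label{lem:few-short}
Fewer than $16T(T+1)$ IDs are short.
\end{lemma}
\begin{proof}
Otherwise there are $8T(T+1)$ short IDs such that all or none of them have the output \leader{} at the end of their mirror patterns. Form a multigraph on $\{0,\dots,T\}$ with one edge for each of these IDs, joining the loads of its two ports.

If at least half of the edges are loops, then $4T$ loops share a vertex. If not, there are at least $4T(T+1)$ other edges, from which we successively remove maximal forests $F_1,\dots,F_{4T}$. Each forest has at most $T$ edges, so $F_{4T}$ contains an edge $\{a,b\}$. By maximality, every $F_i$ contains a path from $a$ to $b$, and such a path is a chain of type $(a,b)$. In both cases we obtain $4T$ disjoint chains of one type.

Lemma~\ref{lem:guard} turns these chains into two guards, and by Lemma~\ref{lem:finish} the guards form a ring in which all nodes can finish. Each port has then sent and received exactly its load, so the configuration is quiescent. But the ring has at least four nodes, and all or none of them are leaders.
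\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonoriented}]
Let $T=\lfloor\min\{n,\sqrt N\}/12\rfloor$. We may assume $T\ge1$. We build $g=\lfloor n/(12T)\rfloor\ge n/(24T)$ disjoint chains of $6T$ long IDs each, which takes at most $n/2\le N/2$ IDs in total. By Lemma~\ref{lem:few-short}, the number of unused long IDs is always at least
\[
N/2-16T(T+1)\ge72T^2-32T^2\ge6T(T+1).
\]
With port 0 on the left, a long ID has one of the $T+1$ types $(a,T-a)$. So $6T$ unused long IDs have the same type. By Lemma~\ref{lem:guard} they form three guards $G,Z,H$ of $2T$ nodes each, and we take $GZ\overline H$ as the next chain.

Place the $g$ chains on a ring and fill it up to $n$ nodes with unused IDs. Apply the second part of Lemma~\ref{lem:finish} to one chain after the other. Each node of each middle part $Z$ receives $T$ pulses, for a total of at least $2T^2g\ge nT/12$.
\end{proof}

\section{A Matching Lower Bound in Oriented Rings}\label{sec:lower}

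In this section, we show that the algorithm of Section~\ref{sec:oriented} is optimal.

\ThmLower*

We work with one-bit messages over FIFO channels, of which pulses are a special case. Fix an algorithm as in the theorem, and let
\[
T=\lfloor(\log N)/60\rfloor\ge1\qquad\text{and}\qquad q=8T+1.
\]
Note that $9^{4T}\le N^{1/4}$ and $9\le q\le\min\{9T,\log N\}$. For very small rings, the solitude argument of~\cite{FGGN24} is enough. We include it to cover messages with content.

\begin{lemma}\label{lem:solitude}
If $n\le\sqrt N$, then some execution on some ring of $n$ nodes sends at least $nT$ messages.
\end{lemma}
\begin{proof}
Run each ID on a one-node ring until quiescence or until $T$ messages have been delivered, and record the direction and bit of each delivery. There are at most $5^T\le\sqrt N$ possible records, so at least $\sqrt N\ge\max\{n,2\}$ IDs share one. On any ring of such IDs we can replay the record, performing its $h$-th delivery on all links in step~$h$. Indeed, by induction on $h$, each node and its two outgoing channels are in the same state as in its one-node run. If the record has fewer than $T$ entries, a ring of two of these IDs becomes quiescent with two leaders. So it has $T$ entries, and a ring of $n$ of these IDs delivers $nT$ messages.
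\end{proof}

For larger rings, we make the algorithm pay this price of $\Omega(T)$ messages per node at each of $\Omega(\log_q n)$ scales. To be able to continue from one scale to the next, we have to collect the price without closing the ring.

\begin{definition}[Block]
A \emph{block} of length $\ell$ is a clockwise path of $\ell$ nodes with distinct IDs, together with a \emph{schedule}: all its nodes start, and then a finite sequence of deliveries takes place over its $\ell-1$ inner links. Messages sent out of the path stay in transit. The \emph{cost} of the block is the number of deliveries in its schedule.
\end{definition}

A schedule does not depend on the surroundings of its block. The schedules of disjoint blocks can thus be run one after the other in any path or ring containing them.

\begin{lemma}\label{lem:step}
Let $2\le\ell\le n/4$. Among any $256\,\ell^2\,9^{4T}$ disjoint blocks of length $\ell$, there are $q$ that can be concatenated into a block whose cost exceeds the sum of their costs by at least $T^2\ell$.
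\end{lemma}
\begin{proof}
Let $C=4\ell\cdot9^{2T}$ and $M=8C^2$. Split the $2M$ given blocks into two families $\mathcal X$ and $\mathcal Y$ of size~$M$.

\emph{Coloring the pairs.}
For $X\in\mathcal X$ and $Y\in\mathcal Y$, consider the ring $XY$. Run the two schedules, and then keep delivering messages in some fixed order until the ring is quiescent or $T\ell$ further deliveries have been made. We call these further deliveries the \emph{continuation}. By averaging, there is an $i\in[\ell-1]$ such that the $i$-th inner links of $X$ and of $Y$ together carry at most $T\ell/(\ell-1)\le2T$ deliveries of the continuation. Call these two links the $\mathcal X$-cut and the $\mathcal Y$-cut. They split the blocks as $X=X^-X^+$ and $Y=Y^-Y^+$, and they split the ring into a \emph{first arc} $X^+Y^-$ and a \emph{second arc} $Y^+X^-$.

The \emph{transcript} $\tau$ lists, in order, the deliveries of the continuation over the two cuts, giving for each the cut, the direction, and the bit. It is a word of length at most $2T$ over eight letters, so there are at most $9^{2T}$ transcripts. If the continuation ends in quiescence, call the pair \emph{closed} and mark the arc that contains the unique leader. Otherwise, call it \emph{open} and mark an arc whose nodes receive at least $T\ell/2$ messages in the continuation. The \emph{color} of $(X,Y)$ consists of $i$, of $\tau$, of whether the pair is open, and of whether the first or the second arc is marked. There are at most $C$ colors.

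Some color is shared by at least $M^2/C=4C\cdot2M$ pairs, which we view as the edges of a bipartite graph on $2M$ vertices. Repeatedly deleting vertices of degree below $4C$ cannot remove all these edges, so it leaves a nonempty subgraph of minimum degree at least $4C$. This subgraph contains a path on $q\le4C$ vertices. It also contains a 4-cycle, because at least $4C(4C-1)>M$ paths of length two start at any vertex, and two of them have the same end. Fix this color.

\emph{Replaying the transcript.}
The \emph{state} of an arc consists of the states of its nodes and the contents of all channels on which they send. We divide what happens to an arc during the continuation into steps. Step~0 consists of its internal deliveries before the first delivery over a cut. For $1\le h\le|\tau|$, step $h$ consists of its part, as sender or recipient, in the $h$-th delivery over a cut, followed by its internal deliveries up to the next such delivery or the end.

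Let $B_1,B_2,\dots$ be a path or cycle of our color. Concatenate these blocks clockwise, run their schedules, and cut each at its $i$-th inner link. The piece $W_j=B_j^+B_{j+1}^-$ is an arc of the two-block ring formed by $B_j$ and $B_{j+1}$, and it is in the state in which it begins the continuation there. First and second arcs alternate among the $W_j$, and each $W_j$ has an $\mathcal X$-cut at one end and a $\mathcal Y$-cut at the other.

All arcs can perform step~0. The $h$-th letter of $\tau$ names one of the two kinds of cuts, and the cuts of this kind group the arcs into disjoint adjacent pairs, apart from arcs at the ends of a path. Suppose that both arcs of such a pair have performed exactly the steps $0,\dots,h-1$. Their transcripts are the same. So the sender has the bit named by the $h$-th letter at the head of its channel, and this is the message that the recipient needs. Hence both can perform step~$h$.

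\emph{The color is open.}
Apply this to the 4-cycle, which yields a ring of $4\ell\le n$ nodes. By induction on $h$, all four arcs can perform all steps. If the color were closed, all channels would then be empty, and both marked arcs would contain a leader. This contradicts the correctness of the algorithm.

\emph{Building the block.}
Now apply it to the path $B_1,\dots,B_q$, which has the arcs $W_1,\dots,W_{q-1}$. For $h=1,\dots,|\tau|$ in turn, let every pair that is able to do so perform step~$h$. An arc performs step $h$ whenever it and both its neighbors have performed step $h-1$. By induction, all $W_j$ with $h<j<q-h$ perform step~$h$. In particular, the $4T$ arcs $W_{2T+1},\dots,W_{6T}$ perform all their steps. Exactly $2T$ of them are marked, and each of these receives at least $T\ell/2$ messages. All deliveries use inner links of $B_1\cdots B_q$, so we can append them to the $q$ schedules. This adds at least $T^2\ell$ to the cost.
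\end{proof}

\begin{corollary}\label{cor:blocks}
Let $k\ge0$ be an integer such that $\ell_k=2q^k$ is at most $n$. From any set of at least $\ell_k^3N^{1/4}$ IDs, one can form a block of length $\ell_k$ and cost at least $kT\ell_k/9$.
\end{corollary}
\begin{proof}
For $k=0$, take any two IDs. Assume the claim for $k$, let $\ell_{k+1}\le n$, and consider a set of at least $\ell_{k+1}^3N^{1/4}\ge257\,\ell_k^3N^{1/4}$ IDs. We extract $256\,\ell_k^2\,9^{4T}$ disjoint blocks one by one using the claim for~$k$. This is possible because they take up at most $256\,\ell_k^3N^{1/4}$ IDs in total. As $\ell_k\le n/q\le n/4$, Lemma~\ref{lem:step} gives a block of length $q\ell_k=\ell_{k+1}$ and cost at least
\[
q\cdot kT\ell_k/9+T^2\ell_k\ge(k+1)T\ell_{k+1}/9,
\]
where we used $T\ge q/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $n<q^{12}$, then $\log n/\log\log N\le12$, and $n\le\sqrt N$ for large $N$. In this case Lemma~\ref{lem:solitude} proves the theorem.

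Otherwise, let $K$ be the largest integer with $\ell_K\le n^{1/6}$. Since $n^{1/6}/2\ge n^{1/12}\ge q$, we have
\[
K\ge\Bigl\lfloor\frac{\log n}{12\log q}\Bigr\rfloor\ge\max\Bigl\{1,\frac{\log n}{24\log\log N}\Bigr\}.
\]
Moreover, $\ell_K^3N^{1/4}\le N^{3/4}\le N/2$. So Corollary~\ref{cor:blocks} provides a new block of length $\ell_K$ as long as at most $N/2$ IDs have been used. We take $\lfloor n/(2\ell_K)\rfloor$ disjoint blocks, which contain between $n/4$ and $n/2$ nodes, and complete them to a ring of $n$ nodes with unused IDs. Running their schedules delivers at least $nKT/36$ messages. Since $T=\Omega(\log N)$, this is the claimed bound.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that deterministic leader election on oriented rings takes $\Theta(n\log N\cdot(1+\log n/\log\log N))$ pulses. The answer does not change if the nodes know $N$ and an upper bound $U\ge2$ on $n$, if they are excused from terminating, or if every pulse is upgraded to a reliable bit. Removing the orientation, however, makes the uniform problem exponentially more expensive per node.

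We have not determined the complexity on non-oriented rings. For $n\ge\sqrt N$, it lies between our $\Omega(n\sqrt N)$ and the $O(nN)$ of~\cite{CCCDZ25a}. For small rings, we do not know whether a uniform algorithm can get by with a number of pulses polynomial in $n$ and $\log N$. On oriented rings, our lower bound uses rings of several sizes, so it leaves open the case in which the nodes know $n$ exactly.

\end{document}
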